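\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\eps}{\varepsilon}

\title{A polynomial improvement for two-color Ramsey numbers\\ of bounded degree hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k\ge 3$, all large $\Delta$ and all $n\ge\Delta$, we construct a $k$-uniform hypergraph with $n$ vertices and maximum degree at most $\Delta$ whose $2$-color Ramsey number is at least $\tw_{k-1}(\Delta^{6/5-o(1)})\cdot n$, where $\tw$ is the tower function. The best previous bound, due to Fan and Lin, has $\Delta\log\log\Delta$ on top of the tower. We also transfer lower bounds from cliques to bounded degree hypergraphs, for any number of colors. This gives the bound $\tw_{k-1}(\Delta^{c_k\log\Delta})\cdot n$ for three colors and $\tw_k(c_k\Delta q\log q)\cdot n$ for $q\ge4$ colors, extending the four-color theorem of Brada\v{c}, Hunter and Sudakov.
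\end{abstract}

\section{Introduction}

Let $H$ be a $k$-uniform hypergraph, or $k$-graph. Ramsey's theorem~\cite{ramsey} says that if $N$ is large enough, then every $q$-coloring of the $k$-subsets of an $N$-element set contains a monochromatic copy of $H$. The least such $N$ is the Ramsey number $r(H;q)$. Bounds on these numbers are usually expressed through the tower function, given by $\tw_1(x)=x$ and $\tw_{j+1}(x)=2^{\tw_j(x)}$.

For cliques of uniformity $k\ge3$, what is known depends on the number of colors. The upper bound $r(K_t^{(k)};q)\le \tw_k(O_k(tq\log q))$ goes back to Erd\H{o}s and Rado~\cite{ER}. With four colors, the stepping-up construction of Erd\H{o}s and Hajnal (see~\cite{GRS}) gives a tower of the same height. With fewer colors the known lower bounds are one level shorter. For triples they are
\begin{equation}\label{eq:cliques}
r(K_t^{(3)};2)\ge 2^{ct^2}\qquad\text{and}\qquad r(K_t^{(3)};3)\ge 2^{t^{c\log t}},
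\end{equation}
proved by Erd\H{o}s, Hajnal and Rado~\cite{EHR} and by Conlon, Fox and Sudakov~\cite{CFS10}, respectively. The Erd\H{o}s--Hajnal--Rado conjecture asserts that $r(K_t^{(3)};2)$ is doubly exponential in $t$.

Bounding the maximum degree changes the picture. Chv\'atal, R\"odl, Szemer\'edi and Trotter~\cite{CRST} showed that an $n$-vertex graph of maximum degree $\Delta$ has Ramsey number $O_{\Delta,q}(n)$. For fixed $q$ the best constant is now known to be $2^{\Theta(\Delta)}$, by a construction of Graham, R\"odl and Ruci\'nski~\cite{GRR} and a recent upper bound of Dragani\'c and Sudakov~\cite{DS}. Linear bounds for hypergraphs were first obtained in~\cite{CFKO1,CFKO2,NORS}. For $k\ge4$, Conlon, Fox and Sudakov~\cite{CFS09} proved that $r(H;q)\le\tw_k(O_{k,q}(\Delta))\cdot n$ for all $n$-vertex $k$-graphs $H$ of maximum degree at most $\Delta$. The same holds for $k=3$, since Dragani\'c and Sudakov~\cite[Theorem~1.7]{DS} showed that in this case
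\begin{equation}\label{eq:DS}
r(H;q)\le q\,(\Delta+1)^{C\Delta}\,r(K_{8\Delta}^{(3)};q)^2\cdot n
\end{equation}
for an absolute constant $C$.

Conlon, Fox and Sudakov~\cite[Problem~2]{CFS09} asked whether a lower bound of the form $\tw_k(c_k\Delta)\cdot n$ holds with two colors. Brada\v{c}, Hunter and Sudakov established such a bound with four colors.

\begin{theorem}[\cite{BHS}]\label{thm:BHS}
Let $k\ge2$. There is $c_k>0$ such that whenever $n\ge\Delta\ge1/c_k$, some $n$-vertex $k$-graph $H$ of maximum degree at most $\Delta$ satisfies $r(H;4)\ge\tw_k(c_k\Delta)\cdot n$.
\end{theorem}

By the upper bounds above, the dependence on $\Delta$ here is optimal, and the main remaining issue is the number of colors. For two colors and $k=3$, the natural benchmark is $2^{c\Delta}$. This is what a random coloring gives, and it is also what~\eqref{eq:cliques} gives for a clique of degree $\Delta$. Fan and Lin~\cite{FL} recently went past this benchmark. For $k\ge3$ and $n\ge2^\Delta$, they found hypergraphs with $r(H;2)\ge\tw_{k-1}(c_k\Delta\log\log\Delta)\cdot n$. Our main result improves the top of this tower by a power of $\Delta$, and covers all $n\ge\Delta$.

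\begin{theorem}\label{thm:main}
For every $k\ge3$ there are $c_k,\Delta_k>0$ such that for all integers $n\ge\Delta\ge\Delta_k$, some $n$-vertex $k$-graph $H$ of maximum degree at most $\Delta$ satisfies
\[
r(H;2)\ge \tw_{k-1}\!\left(\frac{c_k\,\Delta^{6/5}}{(\log\Delta)^{3/5}}\right)\cdot n .
\]
\end{theorem}

Part of the proof works for an arbitrary coloring. It yields the following counterpart of~\eqref{eq:DS}.

\begin{theorem}\label{thm:transfer}
For every $k\ge3$ there are $c_k,\Delta_k>0$ such that for all integers $q\ge2$ and $n\ge\Delta\ge\Delta_k$, some $n$-vertex $k$-graph $H$ of maximum degree at most $\Delta$ satisfies
\[
r(H;q)\ge\tw_{k-2}\!\left(r(K_t^{(3)};q)^{1/2}\right)\cdot n,\qquad\text{where } t=\lfloor c_k\sqrt\Delta\rfloor .
\]
\end{theorem}

Theorem~\ref{thm:main} does not solve the problem of Conlon, Fox and Sudakov, as its tower is still one level too short. Theorem~\ref{thm:transfer} and~\eqref{eq:DS} show what the missing level amounts to. For $k=3$, a two-color lower bound $\tw_3(\Delta^{\Omega(1)})\cdot n$ holds \emph{if and only if} $r(K_t^{(3)};2)\ge\tw_3(t^{\Omega(1)})$, which is an open weak form of the Erd\H{o}s--Hajnal--Rado conjecture. By~\eqref{eq:DS}, even replacing $6/5$ by a number larger than $2$ would improve the first bound in~\eqref{eq:cliques}. We do not know whether the exponent $2$ can be reached.

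For more colors we obtain the following.

\begin{theorem}\label{thm:more}
For every $k\ge3$ there are $c_k,\Delta_k>0$ such that for all integers $q\ge3$ and $n\ge\Delta\ge\Delta_k$, some $n$-vertex $k$-graph $H$ of maximum degree at most $\Delta$ satisfies
\[
r(H;q)\ge
\begin{cases}
\tw_{k-1}\big(\Delta^{c_k\log\Delta}\big)\cdot n, & \text{if } q=3,\\
\tw_k(c_k\,\Delta\, q\log q)\cdot n, & \text{if } q\ge4.
\end{cases}
\]
\end{theorem}

The second bound contains Theorem~\ref{thm:BHS} for $k\ge3$, with a considerably shorter proof. For $k=3$ it is optimal in $\Delta$ and $q$ simultaneously, up to the constant, by~\eqref{eq:DS} and the Erd\H{o}s--Rado bound. Its factor $\log q$ comes from a recent theorem of Yang and Mao~\cite{YM} on graph cliques, which is used nowhere else.

The main new ingredient is a two-coloring of triples. It combines a coloring of pairs in many colors with a triangle-free graph whose vertices index those colors. We describe it next, and explain the idea and its relation to earlier constructions in Subsection~\ref{subsec:outline}.

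\section{Proofs of the theorems}

\subsection{Setup}\label{subsec:setup}

Logarithms are to base $2$. For a hypergraph $H$ we write $v(H)$ for its number of vertices, $\Delta(H)$ for its maximum degree, and $\|H\|=\max\{v(H),\Delta(H)\}$. A monochromatic copy of $H$ in a coloring is an injection from $V(H)$ to the ground set under which all edges receive the same color. We work with a robust version of the Ramsey number.

\begin{defn}
Let $H$ be a $k$-graph and let $0<\eps\le1$. We denote by $r_\eps(H;q)$ the least $N$ such that every $q$-coloring of the $k$-subsets of $[N]$ contains a monochromatic copy of $H[U]$ for some $U\subseteq V(H)$ with $|U|\ge\eps\, v(H)$.
\end{defn}

Clearly $r_\eps(H;q)\le r(H;q)$, and for positive integers $h,t$ we have
\begin{equation}\label{eq:robust-clique}
r_{1/h}(K_{ht}^{(k)};q)=r(K_t^{(k)};q).
\end{equation}

The ground sets of our colorings consist of words of a fixed length over an ordered alphabet, in lexicographic order. For distinct words $x,y$, let $\delta(x,y)$ be the \emph{first} coordinate in which they differ. The $\delta$-sequence of a set of words $x_1<\dots<x_t$ is $(\delta(x_1,x_2),\dots,\delta(x_{t-1},x_t))$. We use two elementary facts.

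\begin{enumerate}[label=P\arabic*)]
\item\label{P1} If $x<z$, and $w$ agrees with $z$ in the first $\delta(x,z)$ coordinates, then $x<w$ and $\delta(x,w)=\delta(x,z)$.
\item\label{P2} Over the alphabet $\{0,1\}$, the minimum of a $\delta$-sequence is attained exactly once. In particular, consecutive terms of a $\delta$-sequence are distinct.
\end{enumerate}

\paragraph{The coloring of triples.}
Let $M\ge\alpha\ge1$ be integers, and let $\Gamma$ be a triangle-free graph on $[M]$ with independence number at most $\alpha$. Each neighborhood $N_\Gamma(i)$ is independent, so it has at most $\alpha$ elements. Put
\[
a=4M^2,\qquad L=2^{a/2},\qquad X=[L]^M,
\]
so that $|X|=2^{2M^3}$. By Erd\H{o}s' bound $r(K_a;2)>2^{a/2}$~\cite{erdos}, there is a coloring $\psi\colon\binom{[L]}2\to\{0,1\}$ with no monochromatic $K_a$. For distinct $x,y\in X$, define
\[
\phi(x,y)=\big(i,\psi(\{x_i,y_i\})\big),\qquad\text{where } i=\delta(x,y).
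\]
This is Abbott's product coloring~\cite{abbott}. It has no monochromatic $K_a$, because the $i$-th letters of a clique of color $(i,g)$ are distinct and form a clique of color $g$ in $\psi$. For $x<y<z$ in $X$, we set
\[
\chi(\{x,y,z\})=
\begin{cases}
\text{red}, & \text{if } \phi(x,z)=\phi(y,z)\text{ and }\delta(x,y)\notin N_\Gamma(\delta(x,z));\\
\text{blue}, & \text{otherwise.}
\end{cases}
\]

\paragraph{The stepping-up coloring.}
Let $k,q\ge2$ and let $\xi$ be a coloring of the $k$-subsets of $[N]$ with colors $1,\dots,q$. We define a coloring $\xi^+$ of the $(k+1)$-subsets of $\{0,1\}^N$, using the version of the Erd\H{o}s--Hajnal construction that appears in~\cite{BHS}. Let $A$ be a $(k+1)$-set with $\delta$-sequence $(\delta_1,\dots,\delta_k)$. For $k\ge3$, put
\[
\xi^+(A)=
\begin{cases}
\xi(\{\delta_1,\dots,\delta_k\}), & \text{if the sequence is monotone;}\\
1, & \text{if it is not monotone and its minimum is $\delta_1$ or $\delta_k$;}\\
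2, & \text{otherwise.}
\end{cases}
\]
For $k=2$, the color $\xi^+(A)$ records both $\xi(\{\delta_1,\delta_2\})$ and whether $\delta_1<\delta_2$. These definitions make sense by~\ref{P2}. The coloring $\xi^+$ uses $q$ colors if $k\ge3$ and $2q$ colors if $k=2$.

\subsection{Proof outline}\label{subsec:outline}

It helps to look first at monochromatic cliques in $\chi$. In a red clique, each word is joined to all earlier words in a single $\phi$-color, and the coordinates that occur in these colors are independent in $\Gamma$. The clique therefore splits into about $2\alpha$ monochromatic cliques of $\phi$, and has $O(\alpha a)$ vertices. On the other hand $\log|X|=Ma/2$. The ratio $M/\alpha$ between these two quantities is the source of our gain.

In a blue clique, group the words according to their $\phi$-color to the last word. Inside the group of color $(i,g)$, all values of $\delta$ lie in $N_\Gamma(i)$. If we repeat this inside each group, then only singletons remain, since $\Gamma$ has no triangles. So blue cliques have $O(M\alpha)$ vertices.

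Neither argument needs a whole clique. We arrange the vertices in rows and keep only the triples that have two vertices in one row. For red, rows of constant length suffice, and the resulting hypergraph has degree $O(\alpha a)$. For blue we use $\alpha$ rows of length $O(M)$, which gives degree $O(M^2\alpha)$. The choice $a=4M^2$ balances the two. As $M$ can be nearly $\alpha^2$, we get degree roughly $\alpha^5$, while $\log|X|$ is roughly $\alpha^6$.

Two general steps finish the proof. The first raises the uniformity by one and exponentiates the robust Ramsey number, while multiplying the degree by a constant. The second passes to $n$ vertices by placing copies of a small hypergraph on a system of blocks in which small sets expand.

Several ideas here come from earlier work. Coloring a triple by comparing the colors of two of its pairs is a known device; see~\cite{CFS10} and the work on cliques versus stars in~\cite{stars}. Fan and Lin~\cite{FL} apply it to a random coloring of pairs, and exclude red and blue by separate hypergraphs, as we do. They also carry a two-color bound through the stepping-up argument of~\cite{BHS}. An off-diagonal Ramsey graph on the coordinates is used for the three-color bound in~\cite{CFS10}. Our row hypergraphs are relatives of the hypergraphs in~\cite{CFS09,BFS,BHS}, whose edges consist of a connected set in a sparse graph and one more vertex. Placing copies of a small hypergraph on random blocks is an idea from~\cite{BHS}. We use the blocks differently: expansion forces one block to meet many classes of a blown-up coloring. This removes the need for the additional random hypergraph of~\cite{BHS,FL}, and lets us step up before blowing up.

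\subsection{Technical lemmas}

The first three lemmas concern the coloring $\chi$, and we keep the notation from its definition.

\begin{defn}
A \emph{$t$-row system} is a set $Y\subseteq X$ together with a partition of $Y$ into at most $t$ sets, called rows. It is \emph{red} if every triple in $Y$ with at least two elements in the same row is red in $\chi$. \emph{Blue} systems are defined in the same way.
\end{defn}

A subset of a red or blue $t$-row system, with the inherited partition, is again such a system.

\begin{lemma}\label{lem:red}
Every red $t$-row system $Y$ satisfies $|Y|\le t+2\alpha a$.
\end{lemma}
\begin{proof}
Let $Z$ be obtained from $Y$ by deleting the first element of each row. For $z\in Z$, choose $z'<z$ in the same row, and write $c(z)=\phi(z',z)$ and $i(z)=\delta(z',z)$. If $y\in Y\setminus\{z'\}$ and $y<z$, then $\{y,z',z\}$ is a red triple with last element $z$, so $\phi(y,z)=\phi(z',z)$. Thus
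\begin{equation}\label{eq:in-color}
\phi(y,z)=c(z)\qquad\text{for all } z\in Z \text{ and all } y\in Y \text{ with } y<z.
\end{equation}

Now let $y<z$ be elements of $Z$. The triple $y'<y<z$ is red, so $\delta(y',y)=i(y)$ is not adjacent in $\Gamma$ to $\delta(y',z)$. The latter equals $i(z)$ by~\eqref{eq:in-color}. Hence $\{i(z):z\in Z\}$ is independent, and $c$ takes at most $2\alpha$ values on $Z$. By~\eqref{eq:in-color}, the elements on which $c$ takes a given value form a monochromatic clique of $\phi$, so there are fewer than $a$ of them. Therefore $|Z|\le2\alpha a$.
\end{proof}

For $Y\subseteq X$, let $D(Y)=\{\delta(x,y):x,y\in Y,\ x\ne y\}$. The next lemma carries out the grouping step from the outline.

\begin{lemma}\label{lem:split}
Let $Y$ be a nonempty blue $t$-row system with last element $z$, and suppose that $D(Y)\subseteq S\subseteq[M]$. Then $Y\setminus\{z\}$ can be partitioned into at most $2t$ parts that each lie in a single row and at most $2|S|$ further parts, so that every part $Y'$ satisfies $D(Y')\subseteq S\cap N_\Gamma(i)$ for some $i\in S$.
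\end{lemma}
\begin{proof}
Put $d(x)=\delta(x,z)$ for $x\in Y\setminus\{z\}$, and $d(z)=M+1$. Call $x\ne z$ \emph{deep} if $d(x)$ is the largest value of $d$ in its row, and \emph{shallow} otherwise. Partition the deep elements according to their row and the value of $\phi(x,z)$. The deep elements of a row share the value of $d$, so this gives at most two parts per row. Partition the shallow elements according to $\phi(x,z)$ alone, which gives at most $2|S|$ parts.

Consider a part on which $\phi(\cdot,z)$ equals $(i,g)$, and note that $i\in S$. Let $x<y$ lie in this part. If they are deep, put $w=z$. If they are shallow, let $w$ be an element in the row of $x$ with $d(w)>i$. In either case $w$ agrees with $z$ in the first $i$ coordinates. By~\ref{P1} and the definition of $\phi$, we have $x<y<w$ and $\phi(x,w)=\phi(y,w)=(i,g)$. Also, in either case two of $x,y,w$ lie in the same row, so this triple is blue. By the definition of $\chi$, this forces $\delta(x,y)\in N_\Gamma(i)$.
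\end{proof}

\begin{lemma}\label{lem:blue}
Every blue $\alpha$-row system $Y$ satisfies $|Y|\le21M\alpha$.
\end{lemma}
\begin{proof}
First let $Y'$ be a nonempty blue $t$-row system with $D(Y')\subseteq S$, where $S$ is independent in $\Gamma$. Then $|S|\le\alpha$ and $S\cap N_\Gamma(i)=\emptyset$ for all $i\in S$. So each part given by Lemma~\ref{lem:split} has at most one element, and
\begin{equation}\label{eq:indep}
|Y'|\le 1+2t+2\alpha .
\end{equation}

Now apply Lemma~\ref{lem:split} to $Y$ with $S=[M]$. Neighborhoods in $\Gamma$ are independent, so~\eqref{eq:indep} applies to every part. We use it with $t=1$ for the at most $2\alpha$ parts that lie in a single row, and with $t=\alpha$ for the at most $2M$ others. Since $M\ge\alpha\ge1$, we get
\[
|Y|\le1+2\alpha(2\alpha+3)+2M(4\alpha+1)\le21M\alpha .\qedhere
\]
\end{proof}

For the stepping-up argument we need a standard fact about binary words.

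\begin{lemma}\label{lem:monotone}
Let $i,j\ge0$. Every set $Y\subseteq\{0,1\}^N$ with $|Y|\ge2^{i+j}$ contains $i+1$ words with an increasing $\delta$-sequence or $j+1$ words with a decreasing $\delta$-sequence.
\end{lemma}
\begin{proof}
We use induction on $i+j$, the cases $i=0$ and $j=0$ being trivial. Split $Y$ into nonempty sets $Y_0<Y_1$ according to the first coordinate on which it is not constant. If $|Y_1|\ge2^{i+j-1}$, apply induction to $Y_1$ with $(i-1,j)$, and observe that adding a word of $Y_0$ extends any increasing sequence. Otherwise apply induction to $Y_0$ with $(i,j-1)$, and extend a decreasing sequence by a word of $Y_1$.
\end{proof}

The last lemma of this subsection supplies the blocks.

\begin{lemma}\label{lem:blocks}
For all positive integers $m,s$, there are four partitions of $[ms]$, each into $m$ blocks of size $s$, such that every set $A\subseteq[ms]$ with $|A|\le m/(25s)$ meets at least $|A|/2$ of the $4m$ blocks.
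\end{lemma}
\begin{proof}
Choose the partitions independently and uniformly at random. Sets of size at most one satisfy the condition, so fix $A$ of size $x$ with $2\le x\le m/(25s)$, and put $y=\lfloor x/2\rfloor$. The probability that $A$ is covered by $y$ blocks of a given partition is at most
\[
\binom my\Big(\frac ym\Big)^x\le e^y\Big(\frac ym\Big)^{x-y}\le\Big(\frac{ex}{2m}\Big)^{x/2}.
\]
Hence the probability that some set of size $x$ is covered in this way in all four partitions is at most
\[
\Big(\frac{ems}{x}\Big)^x\Big(\frac{ex}{2m}\Big)^{2x}=\Big(\frac{e^3xs}{4m}\Big)^x\le4^{-x}.
\]
The sum of these bounds over $x\ge2$ is less than $1$.
\end{proof}

\subsection{The construction}

We begin in uniformity three. Let $R(t,\ell)$ be the $3$-graph whose vertices are arranged in $t$ rows of length $\ell$, and whose edges are the triples with at least two vertices in the same row. Its maximum degree is at most $2t\ell^2$. A monochromatic copy in $\chi$ of an induced subgraph of $R(t,\ell)$ is a red or blue $t$-row system.

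\begin{lemma}\label{lem:base}
Let $h\ge1$ and $M\ge\alpha\ge1$ be integers, and suppose that some triangle-free graph on $M$ vertices has independence number at most $\alpha$. Then there is a $3$-graph $H$ with $\|H\|\le1056h^2M^2\alpha$ and $r_{1/h}(H;2)>2^{2M^3}$.
\end{lemma}
\begin{proof}
Put $s=22hM^2\alpha$. On the vertex set $[s]$, let $H_1$ be a copy of $R(11M^2\alpha,2h)$, and let $H_2$ consist of $M$ vertex-disjoint copies of $R(\alpha,22hM)$. Let $H=H_1\cup H_2$. Then $\Delta(H)\le4hs+44hs=1056h^2M^2\alpha$.

We show that $\chi$ has no monochromatic copy of $H[U]$ with $|U|\ge s/h=22M^2\alpha$. A red copy of $H_1[U]$ would be a red $(11M^2\alpha)$-row system, and Lemma~\ref{lem:red} would give
\[
|U|\le11M^2\alpha+2\alpha a=19M^2\alpha,
\]
which is false. Next, one of the $M$ copies of $R(\alpha,22hM)$ contains at least $22M\alpha$ vertices of $U$. A blue copy of $H_2[U]$ would therefore contain a blue $\alpha$-row system of that size, contrary to Lemma~\ref{lem:blue}. Since $|X|=2^{2M^3}$, the lemma follows.
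\end{proof}

Next we raise the uniformity. The lemma applies to an arbitrary hypergraph.

\begin{lemma}\label{lem:step}
For every $k\ge2$ and $0<\eps\le1/3$ there is a constant $C=C(k,\eps)$ with the following property. Let $q\ge2$ and let $H$ be a $k$-graph with $r_\eps(H;q)>N$. Then there is a $(k+1)$-graph $H^+$ with $\|H^+\|\le C\|H\|$ and $r_{3\eps}(H^+;q^+)>2^N$, where $q^+=q$ if $k\ge3$ and $q^+=2q$ if $k=2$.
\end{lemma}
\begin{proof}
Write $V=V(H)$, $s=|V|$ and $\ell=\lceil4^k/\eps\rceil$. The vertex set of $H^+$ is $V\times[\ell]$, and we call $\{v\}\times[\ell]$ the row of $v$. The edges of $H^+$ are the $(k+1)$-subsets of the sets $e\times[\ell]$, where $e$ is either an edge of $H$ or any pair of vertices of $H$. Then $v(H^+)=s\ell$ and $\Delta(H^+)\le(\Delta(H)+s)(k\ell)^k$, so $\|H^+\|\le2(k\ell)^k\|H\|$.

Let $\xi$ be a $q$-coloring of the $k$-subsets of $[N]$ with no monochromatic copy of $H[U]$ for any $U$ with $|U|\ge\eps s$. Suppose that $\xi^+$ contains a monochromatic copy of $H^+[U^+]$, where $|U^+|\ge3\eps s\ell$. We identify the vertices of $U^+$ with their images in $\{0,1\}^N$.

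The rows with fewer than $4^k$ elements of $U^+$ contain at most $4^ks\le\eps s\ell$ such elements in total. Hence at least $2\eps s$ rows have at least $4^k$ elements of $U^+$. By Lemma~\ref{lem:monotone}, each of these rows contains $k+1$ words with a monotone $\delta$-sequence. Exchanging $0$ and $1$ in every coordinate reverses all $\delta$-sequences and at most permutes the colors of $\xi^+$. We may therefore assume that there is a set $U\subseteq V$ with $|U|\ge\eps s$ such that, for each $v\in U$, the row of $v$ contains words
\[
x^v_0<x^v_1<\dots<x^v_k
\]
of $U^+$ with an increasing $\delta$-sequence.

Put $d(v)=\delta(x_1^v,x_2^v)$, and let $w(v)$ be the prefix of $x_1^v$ of length $d(v)-1$. Then $x_1^v$ begins with $w(v)0$, while $x_2^v,\dots,x_k^v$ begin with $w(v)1$. The word $x_0^v$ does not begin with $w(v)$, and it precedes all words that do.

\begin{claim}\label{cl:chain}
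For distinct $u,v\in U$, either $w(v)$ begins with $w(u)1$ or $w(u)$ begins with $w(v)1$.
\end{claim}
\begin{proof}
All $(k+1)$-subsets of $U^+$ contained in the rows of $u$ and $v$ are edges, so they have the same color. If the claim fails, then after possibly exchanging $u$ and $v$ we are in one of two cases.

\emph{Case 1: for some word $p$, the word $w(u)$ begins with $p0$, and $w(v)$ either equals $p$ or begins with $p1$.} Then $x_1^u,\dots,x_k^u$ begin with $p0$, and $x_2^v,\dots,x_k^v$ begin with $p1$. Put
\[
A=\{x_1^u,\dots,x_k^u,x_2^v\},\qquad B=\{x_1^u,x_2^u,x_2^v,\dots,x_k^v\}.
\]
For $k\ge3$, the $\delta$-sequence of $A$ starts with an increase and has its minimum in the last position, so $\xi^+(A)=1$.

\emph{Case 2: $w(u)=w(v)$ and $x_1^u<x_1^v$.} Put
\[
A=\{x_0^v,x_1^u,x_1^v,\dots,x_{k-1}^v\},\qquad B=\{x_1^u,x_1^v,x_2^v,\dots,x_k^v\}.
\]
For $k\ge3$, the $\delta$-sequence of $A$ has its minimum in the first position, and its second term is larger than its third term $d(v)$. So again $\xi^+(A)=1$.

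In both cases the $\delta$-sequence of $B$ has its minimum in the second position. For $k\ge3$ this gives $\xi^+(B)=2\ne\xi^+(A)$. For $k=2$ it means that the $\delta$-sequence of $B$ is decreasing, so $B$ and $\{x_0^v,x_1^v,x_2^v\}$ have different colors. Either way we have a contradiction.
\end{proof}

By Claim~\ref{cl:chain}, the map $d\colon U\to[N]$ is injective. Let $\{v_1,\dots,v_k\}$ be an edge of $H[U]$, labeled so that $d(v_1)<\dots<d(v_k)$. Then $w(v_{j+1})$ begins with $w(v_j)1$ for all $j<k$. It follows that
\[
x_1^{v_1}<x_1^{v_2}<\dots<x_1^{v_k}<x_2^{v_k},
\]
and that these words have the increasing $\delta$-sequence $(d(v_1),\dots,d(v_k))$. They form an edge of $H^+[U^+]$, and its color determines $\xi(\{d(v_1),\dots,d(v_k)\})$. Thus $d$ is a monochromatic copy of $H[U]$ in $\xi$, contrary to the choice of $\xi$.
\end{proof}

We now increase the number of vertices.

\begin{lemma}\label{lem:amplify}
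Let $H$ be a $k$-graph on $s$ vertices with $r_{1/8}(H;q)>N$. For every $n\ge s$ there is an $n$-vertex $k$-graph $H^*$ with $\Delta(H^*)\le4\Delta(H)$ and $r(H^*;q)>Nn/(100s^2)$.
\end{lemma}
\begin{proof}
If $n\le100s^2$, it suffices to add isolated vertices to $H$. Otherwise put $m=\lfloor n/s\rfloor$ and $b=\lfloor m/(25s)\rfloor$, so that $b\ge n/(100s^2)$. Place a copy of $H$ on each of the $4m$ blocks given by Lemma~\ref{lem:blocks}. Let $H^*$ be the union of these copies, together with $n-ms$ isolated vertices. Each vertex lies in at most four blocks, so $\Delta(H^*)\le4\Delta(H)$.

Let $\xi$ be a $q$-coloring of the $k$-subsets of $[N]$ that witnesses $r_{1/8}(H;q)>N$. Color a $k$-subset of $[N]\times[b]$ by the $\xi$-color of its first coordinates if these are distinct, and arbitrarily otherwise. Suppose that this coloring has a monochromatic copy of $H^*$, and let $f\colon[ms]\to[N]$ send each vertex to the first coordinate of its image. Every fiber of $f$ has at most $b$ elements. Counting pairs of a block and a fiber that intersect, Lemma~\ref{lem:blocks} gives
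\[
\sum_{B}|f(B)|\ge\sum_{y\in[N]}\frac{|f^{-1}(y)|}2=\frac{ms}2,
\]
where $B$ runs over the $4m$ blocks. So some block contains a set $U$ of at least $s/8$ vertices on which $f$ is injective. The restriction of $f$ to $U$ is a monochromatic copy in $\xi$ of an induced subgraph of $H$ with at least $s/8$ vertices, a contradiction. Hence $r(H^*;q)>Nb$.
\end{proof}

Together, the last two lemmas reduce each of our theorems to a statement about one small hypergraph.

\begin{proposition}\label{prop:reduce}
For every $k\ge3$ there is $\gamma=\gamma(k)>0$ such that the following holds for $j\in\{2,3\}$ and $h=8\cdot3^{k-j}$. Let $q,\Delta\ge2$, and let $H_0$ be a $j$-graph with
\[
\|H_0\|\le\gamma\Delta\qquad\text{and}\qquad r_{1/h}(H_0;q)>N\ge\Delta^4 .
\]
Then for every $n\ge\Delta$ there is an $n$-vertex $k$-graph $H$ with $\Delta(H)\le\Delta$ and
\[
r(H;q')\ge\tw_{k-j+1}(\sqrt N)\cdot n,
\]
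where $q'=q$ if $j=3$ and $q'=2q$ if $j=2$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:step} a total of $k-j$ times. If $\gamma$ is small enough in terms of $k$, we obtain a $k$-graph $H_1$ with $\|H_1\|\le\Delta/10$ and $r_{1/8}(H_1;q')>\tw_{k-j+1}(N)$. Lemma~\ref{lem:amplify} then gives an $n$-vertex $k$-graph $H$ with $\Delta(H)\le\Delta$ and $r(H;q')\ge\tw_{k-j+1}(N)\cdot n/\Delta^2$. By induction on $i$, we have $\tw_i(x^2)\ge x\cdot\tw_i(x)$ for all $x\ge2$. Taking $x=\sqrt N\ge\Delta^2$ completes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main}, \ref{thm:transfer} and~\ref{thm:more}}

Throughout this subsection, $\gamma$ is the constant from Proposition~\ref{prop:reduce}, and $\Delta$ is sufficiently large in terms of $k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Kim's theorem~\cite{kim}, there is an absolute constant $\kappa>0$ such that for every large $\alpha$, some triangle-free graph on $M=\lfloor\kappa\alpha^2/\log\alpha\rfloor$ vertices has independence number at most $\alpha$. Put $h=8\cdot3^{k-3}$ and
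\[
\alpha=\big\lfloor\eta\,\Delta^{1/5}(\log\Delta)^{2/5}\big\rfloor,
\]
where $\eta=\eta(k)>0$ is a small constant. For large $\Delta$ we have $M\ge\alpha$ and $\frac16\log\Delta\le\log\alpha\le\log\Delta$. Consequently
\[
M^2\alpha\le36\kappa^2\eta^5\Delta\qquad\text{and}\qquad M^3=\Omega_k\!\left(\frac{\Delta^{6/5}}{(\log\Delta)^{3/5}}\right).
\]
If $\eta$ is small enough, Lemma~\ref{lem:base} gives a $3$-graph $H_0$ with $\|H_0\|\le\gamma\Delta$ and $r_{1/h}(H_0;2)>2^{2M^3}\ge\Delta^4$. Proposition~\ref{prop:reduce} with $j=3$ now provides an $n$-vertex $k$-graph $H$ of maximum degree at most $\Delta$ such that
\[
r(H;2)\ge\tw_{k-2}\big(2^{M^3}\big)\cdot n=\tw_{k-1}(M^3)\cdot n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Put $h=8\cdot3^{k-3}$, $c_k=\sqrt\gamma/(2h)$ and $t=\lfloor c_k\sqrt\Delta\rfloor$. Let $H_0=K^{(3)}_{h(t+1)}$, so that $\|H_0\|\le h^2(t+1)^2\le\gamma\Delta$. Put $N=r(K_t^{(3)};q)$. By~\eqref{eq:robust-clique} we have $r_{1/h}(H_0;q)=r(K_{t+1}^{(3)};q)>N$, and by~\eqref{eq:cliques} we have $N\ge\Delta^4$. The theorem follows from Proposition~\ref{prop:reduce} with $j=3$.
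\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
For $q=3$, substitute the second bound of~\eqref{eq:cliques} into Theorem~\ref{thm:transfer} and decrease $c_k$.

Let $q\ge4$. Put $p=\lfloor q/2\rfloor$, $h=8\cdot3^{k-2}$ and $t=\lfloor\gamma\Delta/h\rfloor$, and let $H_0$ be the complete graph $K_{ht}$. Then $\|H_0\|\le\gamma\Delta$. Yang and Mao~\cite[Theorem~1.1]{YM} proved that $r(K_t;p)-1\ge p^{pt/80}$ for all $p\ge2$ and $t\ge3$. By~\eqref{eq:robust-clique}, we may apply Proposition~\ref{prop:reduce} with $j=2$, with $p$ colors, and with $N=r(K_t;p)-1\ge\Delta^4$. The resulting $k$-graph $H$ satisfies
\[
r(H;q)\ge r(H;2p)\ge\tw_{k-1}\big(p^{pt/160}\big)\cdot n=\tw_k\Big(\frac{t\,p\log p}{160}\Big)\cdot n .
\]
Since $t=\Omega_k(\Delta)$ and $p\log p=\Omega(q\log q)$, this is the required bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abbott} H.~L. Abbott, A note on Ramsey's theorem, \emph{Canad. Math. Bull.} 15 (1972), 9--10.

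\bibitem{BFS} D.~Brada\v{c}, J.~Fox and B.~Sudakov, Ramsey numbers of hypergraphs of a given size, arXiv:2308.10833.

\bibitem{BHS} D.~Brada\v{c}, Z.~Hunter and B.~Sudakov, Lower bounds for Ramsey numbers of bounded degree hypergraphs, arXiv:2502.20863.

\bibitem{CRST} V.~Chv\'atal, V.~R\"odl, E.~Szemer\'edi and W.~T. Trotter, The Ramsey number of a graph with bounded maximum degree, \emph{J. Combin. Theory Ser. B} 34 (1983), 239--243.

\bibitem{stars} D.~Conlon, J.~Fox, B.~Gunby, X.~He, D.~Mubayi, A.~Suk and J.~Verstra\"ete, Hypergraph Ramsey numbers of cliques versus stars, \emph{Random Structures Algorithms} 63 (2023), 610--623.

\bibitem{CFS09} D.~Conlon, J.~Fox and B.~Sudakov, Ramsey numbers of sparse hypergraphs, \emph{Random Structures Algorithms} 35 (2009), 1--14.

\bibitem{CFS10} D.~Conlon, J.~Fox and B.~Sudakov, Hypergraph Ramsey numbers, \emph{J. Amer. Math. Soc.} 23 (2010), 247--266.

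\bibitem{CFKO1} O.~Cooley, N.~Fountoulakis, D.~K\"uhn and D.~Osthus, 3-uniform hypergraphs of bounded degree have linear Ramsey numbers, \emph{J. Combin. Theory Ser. B} 98 (2008), 484--505.

\bibitem{CFKO2} O.~Cooley, N.~Fountoulakis, D.~K\"uhn and D.~Osthus, Embeddings and Ramsey numbers of sparse $k$-uniform hypergraphs, \emph{Combinatorica} 29 (2009), 263--297.

\bibitem{DS} N.~Dragani\'c and B.~Sudakov, Ramsey numbers of sparse graphs: the power of many cliques, arXiv:2612.02430.

\bibitem{erdos} P.~Erd\H{o}s, Some remarks on the theory of graphs, \emph{Bull. Amer. Math. Soc.} 53 (1947), 292--294.

\bibitem{EHR} P.~Erd\H{o}s, A.~Hajnal and R.~Rado, Partition relations for cardinal numbers, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 93--196.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado, Combinatorial theorems on classifications of subsets of a given set, \emph{Proc. London Math. Soc.} (3) 2 (1952), 417--439.

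\bibitem{FL} C.~Fan and Q.~Lin, Two-color Ramsey lower bounds for bounded degree hypergraphs, arXiv:2603.24627.

\bibitem{GRR} R.~L. Graham, V.~R\"odl and A.~Ruci\'nski, On graphs with linear Ramsey numbers, \emph{J. Graph Theory} 35 (2000), 176--192.

\bibitem{GRS} R.~L. Graham, B.~L. Rothschild and J.~H. Spencer, \emph{Ramsey Theory}, second edition, Wiley, 1990.

\bibitem{kim} J.~H. Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, \emph{Random Structures Algorithms} 7 (1995), 173--207.

\bibitem{NORS} B.~Nagle, S.~Olsen, V.~R\"odl and M.~Schacht, On the Ramsey number of sparse 3-graphs, \emph{Graphs Combin.} 24 (2008), 205--228.

\bibitem{ramsey} F.~P. Ramsey, On a problem of formal logic, \emph{Proc. London Math. Soc.} (2) 30 (1930), 264--286.

\bibitem{YM} G.~Yang and Y.~Mao, The logarithm of the multicolour Ramsey number $R_r(k)$ has order of magnitude $rk\log r$, arXiv:2612.46683.

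\end{thebibliography}

\end{document}
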